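\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}

\newtheorem*{citedthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\def\R{\mathbb R}
\def\Z{\mathcal Z}
\def\T{\mathcal T}
\def\RR{\mathcal R}
\def\J{\mathcal J}
\def\MD{\mathscr D}
\def\e{\varepsilon}
\def\ind{\mathbf I}
\def\sph{S^{n-1}}
\def\sln{\mathrm{SL}(n)}
\def\gln{\mathrm{GL}(n)}
\def\glp{\mathrm{GL}^+(2)}
\def\convs{\operatorname{Conv}_{sc}(\R^n)}
\def\convf{\operatorname{Conv}(\R^n;\R)}
\def\convl{\operatorname{Conv}(\R;\R)}
\def\convp{\operatorname{Conv}_{+}}
\def\FF{F(\R^n;\R)}
\def\dom{\operatorname{dom}}
\def\epi{\operatorname{epi}}
\def\inte{\operatorname{int}}
\newcommand*{\dif}{\mathop{}\!\mathrm{d}}
\newcommand{\step}[1]{\par\medskip\textbf{Step #1.}}

\title{\bf The Legendre transform and the classification of $\sln$ contravariant valuations}
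\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jin Li characterized the Legendre transform and the Laplace transform among the continuous and $\sln$ contravariant valuations on super-coercive convex functions by their behavior under two translations. We remove both translation hypotheses. For $n\ge3$, every such valuation is, in a unique way, the sum of a transform of Legendre type and a transform of Laplace type, each built from a valuation on convex functions of one variable. The statement fails in the plane. We also determine, in every dimension, the groups that can replace $\sln$ in Li's characterization of the Legendre transform.
\end{abstract}

\section{Introduction}

A basic task of valuation theory is to list the valuations that are compatible with a given group. For the special linear group and valuations on convex functions, classifications were obtained by Colesanti, Ludwig and Mussnig \cite{CLM19}, Mussnig \cite{Mus21}, Li \cite{Li23}, and Hofst\"atter and Knoerr \cite{HK24}. All of them prescribe the behavior under some kind of translation. The aim of this paper is to treat the setting of \cite{Li23} with no assumption of this kind.

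We write $\convs$ for the space of lower semi-continuous convex functions $u:\R^n\to\R\cup\{\infty\}$ with $u\not\equiv\infty$ and $u(y)/|y|\to\infty$ as $|y|\to\infty$. It carries the topology of epi-convergence. The \emph{Legendre transform}
\[
u^*(x)=\sup_{y\in\R^n}\big(x\cdot y-u(y)\big)
\]
maps it onto the space $\convf$ of finite convex functions. Let $\FF$ be the space of all real functions on $\R^n$, with pointwise convergence. A map $\Z$ on a space of functions is a \emph{valuation} if
\[
\Z(u\vee v)+\Z(u\wedge v)=\Z u+\Z v
\]
whenever $u$, $v$, their maximum $u\vee v$ and their minimum $u\wedge v$ lie in that space. For a subgroup $G\subset\gln$, a transform $\Z:\convs\to\FF$ is \emph{$G$ contravariant} if $\Z(u\circ\phi^{-1})=(\Z u)\circ\phi^t$ for all $u$ and all $\phi\in G$. It is a \emph{translation conjugation} if
\begin{equation}\label{eq:conj}
\Z(\tau_yu)=\Z u+\ell_y,\qquad \Z(u+\ell_y)=\tau_y\Z u
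\end{equation}
for all $u$ and $y$, where $\tau_yu(x)=u(x-y)$ and $\ell_y(x)=x\cdot y$.

\begin{citedthm}[Li \cite{Li23}]
For $n\ge3$, the continuous and $\sln$ contravariant valuations $\Z:\convs\to\FF$ satisfying \eqref{eq:conj} are the transforms $\Z u=u^*+c$ with $c\in\R$.
\end{citedthm}

Li also replaced the first relation in \eqref{eq:conj} by $\Z(\tau_yu)=e^{\pm\ell_y}\Z u$. This leads to $e^{\pm u^*}$ and to the \emph{Laplace transform} $x\mapsto\int e^{x\cdot y-u(y)}\dif y$ of the log-concave function $e^{-u}$. We show that the Legendre transform and the Laplace transform are instances of two general constructions, and that these two account for everything once \eqref{eq:conj} is dropped.

The first construction restricts $u^*$ to lines through the origin $o$. For $v\in\convf$ put $v|_x(r)=v(rx)$, $r\in\R$. Given a continuous valuation $\nu:\convl\to\R$ and a continuous function $\zeta:\R\to\R$, define
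\[
\T_{\nu,\zeta}u(x)=\begin{cases}\nu(u^*|_x),&x\ne o,\\ \zeta(u^*(o)),&x=o.\end{cases}
\]
The Legendre transform is the case $\nu(v)=v(1)$, $\zeta(t)=t$. The function $\zeta$ is needed only because $\Z u$ is not assumed to be continuous at $o$.

The second construction restricts $u$ to rays. Let $\convp$ be the set of all $w\in\operatorname{Conv}_{sc}(\R)$ with $w=\infty$ on $(-\infty,0)$. For $y\ne o$ put $u_y(r)=u(ry)$ if $r\ge0$ and $u_y(r)=\infty$ if $r<0$. Let $\ind_A$ be the function that is $0$ on $A$ and $\infty$ elsewhere. A \emph{kernel} is a continuous valuation $M:\convp\to F(\R;\R)$ such that
\begin{equation}\label{eq:kernel}
M(\ind_{\{0\}}+t)=0,\qquad M\big(w(\cdot/\lambda)\big)(a)=\lambda^nMw(\lambda a)
\end{equation}
for all $w\in\convp$, $a,t\in\R$ and $\lambda>0$. We give every valuation the value $0$ at the function that is identically $\infty$. The transform associated with $M$ is
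\begin{equation}\label{eq:ray}
\RR_Mu(x)=\int_{\sph}Mu_\theta(x\cdot\theta)\dif\theta .
\end{equation}
The Laplace transform is the case $Mw(a)=\int_0^\infty e^{ar-w(r)}r^{n-1}\dif r$. Another example is $\int_{\dom u}f(x\cdot y,u(y),y\cdot\nabla u(y))\dif y$ with $f\in C_c(\R^3)$.

In general \eqref{eq:ray} is an improper integral. For $T\in\R$ let $u^T=(u^*\vee(-T))^*$. Then $u^T(o)\le T$, and $u^T=u$ if $u(o)\le T$. We read \eqref{eq:ray} as
\begin{equation}\label{eq:improper}
\RR_Mu(x)=\lim_{T\to\infty}\ \lim_{\e\to0^+}\int_{\{\theta\in\sph:\,|x\cdot\theta|\ge\e|x|\}}M(u^T)_\theta(x\cdot\theta)\dif\theta .
\end{equation}
The kernel is \emph{admissible} if, for each $x$, the inner limit (for each $T$) and the outer limit exist uniformly for $u$ in compact subsets of $\convs$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $n\ge3$. The continuous and $\sln$ contravariant valuations $\Z:\convs\to\FF$ are exactly the transforms
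\[
\Z=\T_{\nu,\zeta}+\RR_M,
\]
where $\nu:\convl\to\R$ is a continuous valuation, $\zeta:\R\to\R$ is continuous and $M$ is an admissible kernel. Moreover, $\nu$, $\zeta$ and $M$ are uniquely determined by $\Z$.
\end{thm}

Thus the problem in $\R^n$ is reduced to valuations in one variable, which are the parameters of the classification. We do not describe them further; note that every $\nu$ occurs. Admissibility only concerns the convergence of \eqref{eq:ray}, and we have no simpler equivalent for it for general kernels. It becomes explicit when $\Z$ is \emph{order-reversing}, that is, when $u\le v$ implies $\Z u\ge\Z v$. The Legendre transform and the Laplace transform both have this property.

\begin{thm}\label{thm:mono}
Let $n\ge3$. The order-reversing, continuous and $\sln$ contravariant valuations $\Z:\convs\to\FF$ are exactly the transforms
\[
\Z u(x)=\T_{\nu,\zeta}u(x)+\int_{\sph}Mu_\theta(x\cdot\theta)\dif\theta,
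\]
where $\nu$ and $\zeta$ are as above and non-decreasing, and $M$ is an order-reversing kernel such that each $Mw$ is non-negative and locally integrable. Here the integral is a Lebesgue integral.
\end{thm}

Ludwig \cite{Lud06,Lud10} characterized the polar body by $\gln$ contravariance, with no translations involved. Li \cite{Li23} showed by an example that the Legendre transform has no such characterization. We can now say what the counterpart of Ludwig's theorem is, for every weight.

\begin{thm}\label{thm:gl}
Let $n\ge3$ and $q\in\R$. The continuous valuations $\Z:\convs\to\FF$ with $\Z(u\circ\phi^{-1})=|\det\phi|^q(\Z u)\circ\phi^t$ for all $u$ and all $\phi\in\gln$ are the transforms $\T_{\nu,\zeta}$ if $q=0$, and the transforms $\RR_M$ with admissible $M$ if $q=1$. For every other $q$, only $\Z=0$ occurs.
\end{thm}

The assumption $n\ge3$ in Theorem \ref{thm:main} is necessary.

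\medskip\noindent\textbf{Example.} For $n=2$ let
\[
\Z u(x)=\int_{\inte\dom u}e^{-u(y)}\arctan\big(\det(x,\nabla u(y))\big)\dif y .
\]
This is an $\mathrm{SL}(2)$ contravariant valuation. It is continuous by dominated convergence and Lemma \ref{lem:compact}, since the gradients of an epi-convergent sequence converge almost everywhere in the interior of the limit domain. For $u=\ind_{[0,1]^2}+\ell_{e_2}$ we get
\[
\Z\big(u(\cdot/\lambda)\big)(e_1/\lambda)=(1-e^{-1})\lambda^2\arctan(\lambda^{-2}).
\]
For a transform $\T_{\nu,\zeta}+\RR_M$, this expression has the form $\alpha+\beta\lambda^2$ by \eqref{eq:kernel}.
\medskip

If \eqref{eq:conj} is kept, one can weaken the hypothesis on the group instead.

\begin{thm}\label{thm:group}
Let $n\ge1$ and let $G$ be a subgroup of $\gln$. The following are equivalent.
\begin{enumerate}
\item[(i)] Every continuous and $G$ contravariant valuation $\Z:\convs\to\FF$ satisfying \eqref{eq:conj} has the form $\Z u=u^*+c$.
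\item[(ii)] The orbit $\{\phi^tx:\phi\in G\}$ is unbounded for every $x\neq o$.
\end{enumerate}
\end{thm}

In particular Li's theorem holds for all $n\ge2$, and contravariance under the single matrix $\operatorname{diag}(2,\dots,2,2^{1-n})$ is enough. Theorem \ref{thm:group} is a short application of Knoerr's theory of supports \cite{Kno21}.

Let us compare Theorem \ref{thm:main} with the closest earlier work. Hofst\"atter and Knoerr found that equivariant transforms of $\convf$ act line by line, under the assumption of additivity \cite{HK23} or of invariance under the addition of affine functions \cite{HK24}. So their transforms correspond to our first type. On polytopes, Li \cite{Li21} decomposed $\sln$ covariant function-valued valuations into a part depending on support functions and a part depending on sections. The Laplace transform was first characterized as a valuation by Li and Ma \cite{LM17}. Our proof uses none of these classifications.

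The main difficulty is to find how $\Z$ depends on $\det\phi$, since no homogeneous decomposition is available without translation invariance. A projective change of variables turns shears into translations of a plane. We then show that, along the orbits of $\glp$, the valuation satisfies an iterate of John's ultrahyperbolic equation \cite{Joh38}. With $\mathrm{SL}(2)$ invariance this becomes an ordinary differential equation in the determinant. Central projection and smoothing by convolution, which both enter this argument, were also used by Knoerr \cite{Kno26} for valuations on spherical polytopes.

After the preliminaries in \S\ref{s:pre}, the differential equation is derived in \S\ref{s:john}. The two constructions are studied in \S\ref{s:rays}, and the four theorems are proved in \S\ref{s:main}. The last section gives the dual statement for finite convex functions.

\section{Preliminaries and Notation}\label{s:pre}

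We write $y=(y',y_n)\in\R^{n-1}\times\R$ and $\dom u=\{u<\infty\}$. The unit ball is $B^n$. For convex functions, $u_i\to u$ denotes epi-convergence, that is, Kuratowski convergence of the epigraphs. The topology is metrizable. The Legendre transform is a homeomorphism from $\convs$ onto $\convf$, where epi-convergence, pointwise convergence and locally uniform convergence coincide \cite[Theorems 7.17, 11.8, 11.34]{RW98}. If $u\wedge v$ is convex, then $(u\wedge v)^*=u^*\vee v^*$ and $(u\vee v)^*=u^*\wedge v^*$; see \cite[Lemma 3.4, Proposition 3.5]{CLM20}. Since $(u\circ\phi^{-1})^*=u^*\circ\phi^t$, it follows that $\T_{\nu,\zeta}$ is a continuous and $\gln$ contravariant valuation.

Let $H^\pm$ be the closed half-spaces bounded by a hyperplane $H$. Every valuation $z$ satisfies
\begin{equation}\label{eq:cut}
z(u)=z(u+\ind_{H^+})+z(u+\ind_{H^-})-z(u+\ind_H).
\end{equation}
We refer to \eqref{eq:cut} as \emph{cutting} along $H$.

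Let $D(u)$ be the closed convex cone generated by $\dom u$. We call $u$ \emph{thin} if $D(u)$ has empty interior, that is, if $\dom u$ lies in a hyperplane through $o$.

The epigraph of $u^T$ is the closed convex hull of $\epi u\cup\epi(\ind_{\{o\}}+T)$. Hence $u^T\le u$ and $D(u^T)=D(u)$. Passing to conjugates, one sees that $u\mapsto u^T$ is continuous, commutes with $\gln$, and preserves $u\vee v$ and $u\wedge v$ when the latter is convex. In the same way,
\begin{equation}\label{eq:trunc}
u_i\to u\ \text{ and }\ T_i\to\infty\quad\Longrightarrow\quad u_i^{T_i}\to u .
\end{equation}

\begin{lem}\label{lem:compact}
For every compact set $\mathscr C\subset\convs$ there is $w_0\in\convp$, non-decreasing on $[0,\infty)$, with $u\ge w_0(|\cdot|)$ for all $u\in\mathscr C$. Conversely, for $w_0\in\convp$ and $T\in\R$, the set of all $u\in\convs$ with $u\ge w_0(|\cdot|)$ and $\min u\le T$ is relatively compact.
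\end{lem}
\begin{proof}
For the first claim let $w_0$ be the conjugate of the finite convex function
\[
a\mapsto\sup\{u^*(x):u\in\mathscr C,\ |x|\le a\vee0\}.
\]
In the second claim the conjugates $u^*$ are locally uniformly bounded above, and $u^*(o)\ge-T$. By convexity they are locally uniformly bounded, hence locally equi-Lipschitz. Now apply the Arzel\`a--Ascoli theorem.
\end{proof}

We use the following result \cite[Theorem 4.32]{RW98}. Let $X_i\to X$ and $Y_i\to Y$ be convex sets and let $L_i\to L$ be linear maps. If $LX$ and $Y$ cannot be separated by a hyperplane, even improperly, then $X_i\cap L_i^{-1}Y_i\to X\cap L^{-1}Y$.

\begin{lem}\label{lem:restrict}
Let $u_i\to u$ in $\convs$, let $L_i\to L$ be linear maps from $\R^k$ to $\R^n$, and let $C_i\to C$ be closed convex cones in $\R^k$. Put $v_i=u_i\circ L_i+\ind_{C_i}$ and $v=u\circ L+\ind_C$. Then every limit point of $(v_i)$ is at least $v$. If $LC$ meets $\inte D(u)$, then $v_i\to v$.
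\end{lem}
\begin{proof}
The first claim follows from the definition of epi-convergence. Suppose that a hyperplane separates $LC\times\R$ from $\epi u$. It must be vertical, so there is $\xi\ne o$ with $\ell_\xi\ge0$ on $LC$ and $\ell_\xi\le0$ on $\dom u$. Then $\ell_\xi<0$ on $\inte D(u)$, and $LC$ misses this set. So the second claim follows from the quoted theorem.
\end{proof}

Finally, let $f$ be positively homogeneous of degree $-n$ on $\R^n\setminus\{o\}$ and integrable on $\sph$. For $\phi\in\gln$ we have the standard formulas
\begin{equation}\label{eq:polar}
\int_{\sph}f(\phi^{-1}\theta)\dif\theta=|\det\phi|\int_{\sph}f(\theta)\dif\theta,\qquad
\int_{\sph\cap\{\theta_n>0\}}f(\theta)\dif\theta=\int_{\R^{n-1}}f(p,1)\dif p .
\end{equation}

\section{The ultrahyperbolic equation and related results}\label{s:john}

In this section $n\ge3$ and $\Omega=\{y\in\R^n:y_n>0\}$. Let $\MD$ be the set of all $U\in\convs$ whose domain lies in a compact subset of $\Omega$. We call $z:\MD\to\R$ \emph{continuous} if $z(U_i)\to z(U)$ whenever $U_i\to U$ and all domains lie in one compact subset of $\Omega$. The group $\glp$ of $2\times2$ matrices $g=(g_{kl})$ with positive determinant acts on the first two coordinates of $\R^n$ and leaves the others fixed.

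John's operator is
\[
\J=\frac{\partial^2}{\partial g_{11}\partial g_{22}}-\frac{\partial^2}{\partial g_{12}\partial g_{21}},
\]
taken in the sense of distributions. We need three facts about it.
\begin{enumerate}
\item[(J1)] For $f\in C(\R^n)$ and $\xi\in\R^n$, the function $g\mapsto f(g^t\xi)$ is annihilated by $\J$. For smooth $f$ both terms equal $\xi_1\xi_2(\partial_1\partial_2f)(g^t\xi)$, and the general case follows by approximation.
\item[(J2)] If $\J H=0$ and $P$ is a polynomial of degree at most $m$, then $\J^{m+1}(PH)=0$. This follows by induction, since $\J(PH)$ is a sum of products of a polynomial of degree less than $m$ with $H$ or a derivative of $H$.
\item[(J3)] For a distribution $f$ on $(0,\infty)$, the chain rule gives $\J(f\circ\det)=(sf''+2f')\circ\det$, where $s$ is the variable of $f$.
\end{enumerate}

\begin{lem}\label{lem:john}
Let $z:\MD\to\R$ be a continuous valuation that is invariant under translations in $\operatorname{span}\{e_1,e_2\}$. Then for every $U\in\MD$ the function $F(g)=z(U\circ g)$ satisfies
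\begin{equation}\label{eq:john}
\J^{6n+1}\big((\det g)^{n+1}F\big)=0
\end{equation}
on $\glp$.
\end{lem}

\begin{proof}
Equation \eqref{eq:john} is linear and local, it is satisfied by constants, and it is preserved under locally uniform limits. It is also preserved by the substitution $g\mapsto g_0g$, because the symbol of $\J$ is the determinant. We argue in three steps.

\step{i} Let $Q\subset\Omega$ be a convex body, and let $U_0,U_1$ be smooth near $Q$ and convex on $Q$. Let $d_1,\dots,d_n$ be a basis, put $d_0=-d_1-\dots-d_n$, and let $\Pi\subset\inte Q$ be a parallelepiped with edges parallel to $d_1,\dots,d_n$. Assume that $U_0=U_1$ on $Q\setminus K$ for a compact set $K\subset\inte\Pi$, and that
\begin{equation}\label{eq:obtuse}
\mathrm D^2U_j(y)(d_k,d_l)<0\qquad(y\in\Pi,\ 0\le k<l\le n,\ j=0,1).
\end{equation}
\emph{Assertion. The function
\begin{equation}\label{eq:diff}
F(g)=z\big((U_1+\ind_Q)\circ g\big)-z\big((U_0+\ind_Q)\circ g\big)
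\end{equation}
satisfies \eqref{eq:john} near the identity.}

Choose a compact neighborhood $B\subset\inte\Pi$ of $K$. Choose a compact neighborhood $O$ of the identity such that, for $g\in O$, we have $g\Pi\subset\inte Q$ and $g^{-1}B\subset\inte\Pi$, and \eqref{eq:obtuse} holds for $U_j\circ g$. For $(\eta,t)\in\R^n\times\R$ put
\[
V_j=(U_j+\ell_\eta+t)\circ g,\qquad F(g,\eta,t)=z(V_1+\ind_\Pi)-z(V_0+\ind_\Pi).
\]
Cutting along the facets of $\Pi$ shows that $F(g)=F(g,o,0)$. Since $F(g,\eta,t)$ is continuous, it suffices to prove \eqref{eq:john} on $\inte O$ for
\[
F_\rho(g)=\int\rho(\eta,t)F(g,\eta,t)\dif\eta\dif t,\qquad\rho\in C_c^\infty(\R^{n+1}).
\]

We first discretize $F$. Let $\Lambda$ be the lattice generated by $d_1,\dots,d_n$ and let $\Sigma$ be its Freudenthal triangulation \cite{Fre42}. In the coordinates $s_1,\dots,s_n$ of this basis, $\Sigma$ is cut out by the hyperplanes $s_k\in\mathbb Z$ and $s_k-s_l\in\mathbb Z$. For small $\delta>0$ and $c\in\R^n$, let $\Pi_{\delta,c}$ be the union of the cells of the lattice $c+\delta\Lambda$ that lie in $\Pi$. This is a parallelepiped. Let $V_j^{\delta,c}$ be the piecewise affine interpolant of $V_j$ for $c+\delta\Sigma$ on $\Pi_{\delta,c}$, and $\infty$ elsewhere.

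These interpolants are convex, by a criterion familiar from discrete convex analysis \cite{Mur03}. Indeed, if two $n$-simplices share a facet, then their remaining vertices have the form $x+\delta d_k$ and $x+\delta d_l$ with $k\neq l$, where $x$ and $x+\delta d_k+\delta d_l$ are vertices of that facet. Convexity across the facet means
\[
V_j(x)+V_j(x+\delta d_k+\delta d_l)\le V_j(x+\delta d_k)+V_j(x+\delta d_l),
\]
which follows from \eqref{eq:obtuse} for $U_j\circ g$. By the continuity of $z$,
\begin{equation}\label{eq:approx}
z(V_1^{\delta,c})-z(V_0^{\delta,c})\longrightarrow F(g,\eta,t)\qquad(\delta\to0),
\end{equation}
uniformly in $c$, in $g\in O$, and in $(\eta,t)\in\operatorname{supp}\rho$.

Let $\mathscr S$ be a finite set of representatives modulo $\Lambda$ for the faces of $\Sigma$ of all dimensions, each with $o$ as a vertex. For $S\in\mathscr S$ fix an $n$-simplex of $\Sigma$ containing $S$, with vertices $o,b_1,\dots,b_n$. Define a discrete gradient by
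\[
\nabla_{S,\delta}V(x)\cdot b_k=\frac{V(x+\delta b_k)-V(x)}{\delta},\qquad k=1,\dots,n,
\]
and put
\[
\Phi_{S,\delta}(x,r,\xi)=z\big(\tau_x(\ind_{\delta S}+\ell_\xi)+r\big).
\]
The function $\Phi_{S,\delta}$ is continuous and does not depend on $x_1,x_2$. On each compact subset of $\Omega\times\R\times\R^n$ it is bounded uniformly for small $\delta$.

Cutting repeatedly along the hyperplanes of $c+\delta\Sigma$ expresses $z(V_j^{\delta,c})$ as the sum of the terms $(-1)^{n-\dim A}z(V_j^{\delta,c}+\ind_A)$ over the faces $A$ that meet $\inte\Pi_{\delta,c}$. The two interpolants agree on every face with no vertex in $g^{-1}K$. So for small $\delta$ the left side of \eqref{eq:approx} equals
\[
\sum_{j=0}^1\sum_{S\in\mathscr S}(-1)^{j+1+n-\dim S}\sum_{x\in(c+\delta\Lambda)\cap g^{-1}B}\Phi_{S,\delta}\big(x,V_j(x),\nabla_{S,\delta}V_j(x)\big).
\]
We average over $c$ in a cell of $\delta\Lambda$, substitute $y=gx$, and integrate against $\rho$. Note that $x$ and $y$ differ only in their first two coordinates. Thus $F_\rho$ is the uniform limit on $O$, as $\delta\to0$, of a fixed linear combination of the functions
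\[
I_{j,S,\delta}(g)=\frac{1}{\delta^n\det g}\int_B\int\rho(\eta,t)\,\Phi_{S,\delta}\big(y,\,U_j(y)+\eta\cdot y+t,\,g^t(\eta+\nabla U_j(y)+E)\big)\dif\eta\dif t\dif y,
\]
where
\[
E=E(\delta,y,g)=g^{-t}\nabla_{S,\delta}(U_j\circ g)(g^{-1}y)-\nabla U_j(y).
\]

Next we expand in $\delta$. By Taylor's formula,
\[
\nabla_{S,\delta}(U_j\circ g)(g^{-1}y)\cdot b_k=\sum_{i=0}^n\frac{\delta^i}{(i+1)!}\mathrm D^{i+1}U_j(y)(gb_k,\dots,gb_k)+O(\delta^{n+1}).
\]
The entries of the $n\times n$ matrix $(\det g)g^{-t}$ are polynomials of degree at most $2$. Hence
\begin{equation}\label{eq:E}
E=\sum_{i=1}^n\delta^i\frac{P_i(y,g)}{\det g}+O(\delta^{n+1})
\end{equation}
uniformly on $B\times O$, where $P_i$ is polynomial in $g$ of degree at most $i+3\le4i$, with coefficients smooth in $y$.

In $I_{j,S,\delta}$ we take $r=U_j(y)+\eta\cdot y+t$ and $\xi=\eta+\nabla U_j(y)+E$ as new variables. The Jacobian is $1$. The second factor of the integrand becomes $\Phi_{S,\delta}(y,r,g^t\xi)$, and the first becomes
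\[
\rho\big(\xi-\nabla U_j(y)-E,\ r-U_j(y)-(\xi-\nabla U_j(y)-E)\cdot y\big).
\]
The latter is smooth in $E$ and vanishes for $(r,\xi)$ outside a fixed compact set. We expand it in $E$ to order $n$, insert \eqref{eq:E}, and keep the powers $\delta^i$ with $i\le n$. Each term kept is a polynomial in $g$ of degree at most $4n$ divided by $(\det g)^k$ with $k\le n$. So the first factor equals
\[
(\det g)^{-n}\sum_{|\alpha|\le6n}g^\alpha\beta_{\alpha,\delta}(y,r,\xi)+O(\delta^{n+1}).
\]
Here $g^\alpha$ runs through monomials in the four entries of $g$, the $\beta_{\alpha,\delta}$ are continuous, and all terms are supported in a fixed compact subset of $B\times\R\times\R^n$. Since $\Phi_{S,\delta}$ is bounded uniformly in $\delta$, we obtain
\[
(\det g)^{n+1}I_{j,S,\delta}(g)=\delta^{-n}\sum_{|\alpha|\le6n}g^\alpha\int\beta_{\alpha,\delta}(y,r,\xi)\,\Phi_{S,\delta}(y,r,g^t\xi)\dif y\dif r\dif\xi+O(\delta)
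\]
uniformly on $O$. For each $\delta$ the sum is annihilated by $\J^{6n+1}$, by (J1) and (J2). Therefore $F_\rho$ is a uniform limit of solutions of \eqref{eq:john}. This proves the assertion.

\step{ii} \emph{Assertion. Let $U_0,U_1$ be smooth near a convex body $Q\subset\Omega$, have positive definite Hessians on $Q$, and agree near $\partial Q$. Then \eqref{eq:diff} satisfies \eqref{eq:john} on $\glp$.}

Let $K\subset\inte Q$ be the support of $U_1-U_0$ in $Q$, and put $U_s=(1-s)U_0+sU_1$. For $s\in[0,1]$ and $y\in K$, let $d_0,\dots,d_n$ be the vertices of a simplex with centroid $o$ that is regular for the inner product $\mathrm D^2U_s(y)$. Then $\mathrm D^2U_s(y)(d_k,d_l)<0$ for $k\ne l$, and this is an open condition. By compactness there is $\gamma>0$ such that Step i applies to any two smooth functions that are $\gamma$-close in $C^2(Q)$ to the same $U_s$ and differ only on a subset of $K$ of diameter at most $\gamma$.

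Use a partition of unity to write $U_1-U_0=\psi_1+\dots+\psi_m$ on $Q$, where each $\psi_l$ is smooth and supported in such a subset. We pass from $U_0$ to $U_1$ by adding $\psi_1/k,\dots,\psi_m/k$ in turn and repeating this $k$ times. For large $k$, Step i applies to each addition. Summing gives \eqref{eq:john} near the identity. The same argument for $U_j\circ g_0$ and $g_0^{-1}Q$ gives \eqref{eq:john} near any $g_0$.

\step{iii} Let $W_1=U$ and $W_0=\ind_{\{e_n\}}$. Choose convex bodies $K,Q\subset\Omega$ with $\dom W_j\subset K\subset\inte Q$, and a number $b$ with $b\le W_0\wedge W_1$. For $i\ge1$ put
\[
W_{j,i}=(W_j^*+\ind_{iB^n})^*\vee\big(b+\lambda_i\operatorname{dist}(\cdot,K)\big).
\]
These are finite convex functions. We take $\lambda_i$ so large that the second term dominates near $\partial Q$ for $j=0,1$. Then $W_{0,i}=W_{1,i}$ near $\partial Q$. By mollifying and adding a small multiple of $|\cdot|^2$, this pair is approximated uniformly on $Q$ by pairs as in Step ii. Also
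\[
W_j^*\le(W_{j,i}+\ind_Q)^*\le W_j^*+\ind_{iB^n},
\]
so $W_{j,i}+\ind_Q\to W_j$ as $i\to\infty$. Under both approximations the functions \eqref{eq:diff} converge locally uniformly in $g$, by the continuity of $z$. Hence $z(W_1\circ g)-z(W_0\circ g)$ satisfies \eqref{eq:john}. The second term is constant, so the lemma follows.
\end{proof}

For $\lambda>0$ let $g_\lambda=\operatorname{diag}(\lambda,1,\dots,1)$.

\begin{lem}\label{lem:ode}
Let $z$ be as in Lemma \ref{lem:john}. Assume also that $z$ is $\mathrm{SL}(2)$ invariant and that $z(U)=0$ whenever $\dom U\subset e_1^\perp$. Then $z(U\circ g_\lambda^{-1})=\lambda z(U)$ for all $U\in\MD$ and $\lambda>0$.
\end{lem}
\begin{proof}
Since $U+\ind_{\{U\le T\}}\to U$ as $T\to\infty$, we may assume that $U$ is bounded on its domain. By invariance, $z(U\circ g)=f(\det g)$ with $f$ continuous. With $\vartheta=s\frac{\dif}{\dif s}$, the operator in (J3) is $s^{-1}\vartheta(\vartheta+1)$. So Lemma \ref{lem:john} gives
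\[
\prod_{k=0}^{6n}(\vartheta-k)(\vartheta-k+1)\,\big(s^{n+1}f\big)=0 .
\]
This is an Euler equation with integer exponents, and its distributional solutions on $(0,\infty)$ are classical. Hence $h(\lambda)=z(U\circ g_\lambda^{-1})=f(1/\lambda)$ is a finite linear combination of the functions $\lambda^k(\log\lambda)^l$ with integers $k$ and $l\ge0$.

As $\lambda\to0$, the conjugates $U^*\circ g_\lambda$ converge to a function independent of $x_1$. Thus $U\circ g_\lambda^{-1}$ converges to a function with domain in $e_1^\perp$, and $h(\lambda)\to0$. So only exponents $k\ge1$ occur.

For $\lambda\ge1$, cut $U\circ g_\lambda^{-1}$ along the hyperplanes $y_1\in\mathbb Z$, and translate the $O(\lambda)$ pieces into the slab $0\le y_1\le1$. Their domains lie in a fixed compact subset of $\Omega$, and their finite values lie in a fixed bounded interval. By Lemma \ref{lem:compact}, $z$ is bounded on such functions. So $h(\lambda)=O(\lambda)$ as $\lambda\to\infty$, which leaves only $h(\lambda)=\lambda h(1)$.
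\end{proof}

\section{Valuations on lines and rays}\label{s:rays}

Throughout this section $n\ge3$.

\subsection{Valuations invariant under a stabilizer}

Let $G_n=\{\phi\in\sln:\phi^te_n=e_n\}$. It consists of the maps $y\mapsto(Ay'+y_nb,y_n)$ with $A\in\mathrm{SL}(n-1)$ and $b\in\R^{n-1}$. If $\Z$ is $\sln$ contravariant, then $u\mapsto\Z u(ae_n)$ is $G_n$ invariant for every $a\in\R$.

\begin{lem}\label{lem:thin}
Let $z:\convs\to\R$ be a continuous and $G_n$ invariant valuation. Then $\nu(v)=z((v\circ\ell_{e_n})^*)$ defines a continuous valuation on $\convl$, and $z(u)=\nu(u^*|_{e_n})$ for every thin $u$.
\end{lem}
\begin{proof}
The first claim follows from \S\ref{s:pre}. Both sides of the identity are continuous and $G_n$ invariant in $u$. Let $\dom u\subset\xi^\perp$ with $\xi\ne o$. By approximating $u$ with rotated copies we may assume $\xi\notin\R e_n$, and then by invariance $\xi=e_1$. Now $u^*$ is independent of $x_1$. For $\phi_k=\operatorname{diag}(k^{n-2},k^{-1},\dots,k^{-1},1)\in G_n$ we get
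\[
(u\circ\phi_k^{-1})^*(x)=u^*(0,x_2/k,\dots,x_{n-1}/k,x_n)\longrightarrow u^*(x_ne_n).
\]
Hence $z(u)=\lim_kz(u\circ\phi_k^{-1})=\nu(u^*|_{e_n})$.
\end{proof}

\begin{lem}\label{lem:dil}
Let $z:\convs\to\R$ be a continuous and $G_n$ invariant valuation that vanishes on thin functions. Then $z(u\circ g_\lambda^{-1})=\lambda z(u)$ for all $u\in\convs$ and $\lambda>0$.
\end{lem}
\begin{proof}
For $U\in\MD$ put
\[
U^\sharp(y)=y_n\,U(y'/y_n,\,1/y_n)\quad\text{for }y\in\Omega,
\]
and $U^\sharp=\infty$ elsewhere. On epigraphs this is the projective involution $(y',y_n,t)\mapsto(y',1,t)/y_n$ of $\Omega\times\R$. Thus $U\mapsto U^\sharp$ is a bijection of $\MD$. It preserves $\vee$ and $\wedge$, as well as the convergence used in \S\ref{s:john}. If $\alpha(y)=(Ay'+b,y_n)$ and $\phi y=(Ay'+y_nb,y_n)$ with $A$ invertible, then $(U\circ\alpha)^\sharp=U^\sharp\circ\phi$. Also, $U^\sharp$ is thin if $\dom U\subset e_1^\perp$. So Lemma \ref{lem:ode} applies to $U\mapsto z(U^\sharp)$, and it gives the claim for $u\in\MD$.

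If $\dom u\subset\{y_n\ge0\}$, then $u$ is the limit of $\tau_{e_n/i}(u+\ind_{iB^n})\in\MD$, so the claim holds for $u$. The reflection in $e_n^\perp$ normalizes $G_n$ and commutes with $g_\lambda$. Hence the claim also holds if $\dom u\subset\{y_n\le0\}$. The general case follows by cutting along $e_n^\perp$.
\end{proof}

\subsection{Integrals of kernels}

Let $M$ be a kernel. By \eqref{eq:kernel}, $Mw(\pm\lambda)=\lambda^{-n}M(w(\cdot/\lambda))(\pm1)$. So $Mw(a)$ is jointly continuous on $\convp\times(\R\setminus\{0\})$. It also follows from \eqref{eq:kernel} that $y\mapsto Mu_y(x\cdot y)$ is positively homogeneous of degree $-n$. This function vanishes outside $D(u)$, because there $\dom u_y\subset\{0\}$. By Lemma \ref{lem:restrict} it is continuous almost everywhere in $\inte D(u)$. In particular it is measurable on $\sph$.

\begin{lem}\label{lem:rays}
Let $M$ be a kernel, and let $u_i\to u$ in $\convs$ with $u_i(o)\le T$. Then the functions $(u_i)_\theta$, $\theta\in\sph$, $i\ge1$, form a relatively compact subset of $\convp$. Moreover, $M(u_i)_\theta\to Mu_\theta$ pointwise for every $\theta\in\sph\setminus\partial D(u)$.
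\end{lem}
\begin{proof}
The first claim follows from Lemma \ref{lem:compact}. If $\theta\in\inte D(u)$, then $(u_i)_\theta\to u_\theta$ by Lemma \ref{lem:restrict}. If $\theta\notin D(u)$, then $u_\theta$ has domain $\{0\}$. By the same lemma, so does every limit point of $(u_i)_\theta$. The kernel vanishes on all such functions.
\end{proof}

For $e\in\sph$ and $0\le\e<1$ let $C_\e(e)=\{y:e\cdot y\ge\e|y|\}$. This is a closed convex cone, and $C_0(e)$ is a half-space.

\begin{lem}\label{lem:adm}
If $M$ is an admissible kernel, then $\RR_M$ is a continuous valuation that vanishes on thin functions, and for all $u\in\convs$ and $\phi\in\gln$,
\begin{equation}\label{eq:weight}
\RR_M(u\circ\phi^{-1})=|\det\phi|\,(\RR_Mu)\circ\phi^t .
\end{equation}
\end{lem}
\begin{proof}
For fixed $x$, $T$ and $\e$, the integral in \eqref{eq:improper} is a valuation in $u$ that vanishes on thin functions. It is continuous by Lemma \ref{lem:rays} and bounded convergence. These properties pass to limits that are uniform on compact sets.

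By \eqref{eq:trunc} it suffices to prove \eqref{eq:weight} when $u(o)<\infty$. At $x=o$ the integrands are bounded, and \eqref{eq:polar} applies. Let $x\ne o$ and $e=\phi^tx/|\phi^tx|$. If $\dom u\subset C_\e(\pm e)$ for some $\e>0$, then the integrands on both sides of \eqref{eq:weight} are bounded on $\sph$, and \eqref{eq:polar} applies again. If $\dom u\subset C_0(\pm e)$, then either $u$ is thin, or $u+\ind_{C_\e(\pm e)}\to u$ as $\e\to0$ by Lemma \ref{lem:restrict}. So \eqref{eq:weight} holds at $x$ in this case too. Finally, cut along $e^\perp$.
\end{proof}

\section{Main results}\label{s:main}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \S\ref{s:pre} and Lemma \ref{lem:adm}, each $\T_{\nu,\zeta}+\RR_M$ is a continuous and $\sln$ contravariant valuation. Conversely, let $\Z$ be such a valuation. We proceed in five steps.

\step{i} \emph{The part of Legendre type.} Lemma \ref{lem:thin}, applied to $u\mapsto\Z u(e_n)$ and to $u\mapsto\Z u(o)$, gives continuous valuations $\nu$ and $\nu_0$ on $\convl$. The second map is $\sln$ invariant, so $\nu_0(v)=\nu_0(v(\lambda\,\cdot))$ for $\lambda>0$. Letting $\lambda\to0$ gives $\nu_0(v)=\zeta(v(0))$ with a continuous $\zeta$. Since $\sln$ is transitive on $\R^n\setminus\{o\}$, the continuous and $\sln$ contravariant valuation
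\[
\Z_1=\Z-\T_{\nu,\zeta}
\]
vanishes on thin functions. Lemma \ref{lem:dil} applies to $u\mapsto\Z_1u(ae_n)$ for every $a\in\R$. Together with the $\sln$ contravariance, this gives
\begin{equation}\label{eq:det}
\Z_1(u\circ\phi^{-1})=(\det\phi)\,(\Z_1u)\circ\phi^t\qquad\text{whenever }\det\phi>0 .
\end{equation}
Indeed, at $x=ae_n$ we write $\phi=g_\lambda\psi$ with $\psi\in\sln$, and any other $x$ is moved to $\R e_n$ by a rotation.

\step{ii} \emph{The kernel.} Let $C=\{y:0\le y_k\le y_n\text{ for }k<n\}$. For $w\in\convp$ and $a\in\R$ define
\begin{equation}\label{eq:M}
\widehat w(y)=w(y_n)+\ind_C(y),\qquad Mw(a)=\Z_1\widehat w(ae_n).
\end{equation}
The map $w\mapsto\widehat w$ preserves $\vee$ and $\wedge$. It is continuous into $\convs$, because
\[
(\widehat w)^*(x)=w^*\Big(x_n+\sum_{k<n}(x_k\vee0)\Big).
\]
It sends $\ind_{\{0\}}+t$ to a thin function and $w(\cdot/\lambda)$ to $\widehat w(\cdot/\lambda)$. By \eqref{eq:det}, $M$ is a kernel.

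\step{iii} \emph{Assertion. Let $e\in\sph$, $x\in\R e$ and $0<\e<1$. If $u(o)<\infty$ and $\dom u\subset C_\e(e)$, then
\[
\Z_1u(x)=\int_{\sph}Mu_\theta(x\cdot\theta)\dif\theta .
\]}

After a rotation, $e=e_n$ and $x=ae_n$. For $\delta>0$ and $p\in\R^{n-1}$, let $p_\delta\in\delta\mathbb Z^{n-1}$ be the point with $p\in p_\delta+[0,\delta)^{n-1}$. Put
\[
\phi_{p,\delta}\,y=(\delta y'+y_np_\delta,\ y_n),\qquad v_{p,\delta}=u\circ\phi_{p,\delta}+\ind_C .
\]
Cut $u$ along the hyperplanes $y_k=m\delta y_n$, where $k<n$ and $m\in\mathbb Z$; finitely many of them suffice. They pass through $o$, so the last term in \eqref{eq:cut} always vanishes. The pieces that are not thin have the form $u+\ind_{\phi_{p,\delta}C}=v_{p,\delta}\circ\phi_{p,\delta}^{-1}$. Since $\det\phi_{p,\delta}=\delta^{n-1}$ and $\phi_{p,\delta}^te_n=e_n$, formula \eqref{eq:det} gives
\[
\Z_1u(x)=\sum_{p\in\delta\mathbb Z^{n-1}}\delta^{n-1}\Z_1v_{p,\delta}(x)=\int_{\R^{n-1}}\Z_1v_{p,\delta}(x)\dif p .
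\]

For $\delta\le1$ the integrand vanishes outside a fixed bounded set. We have $v_{p,\delta}(o)=u(o)$, and $|\phi_{p,\delta}y|\ge y_n\ge|y|/\sqrt n$ on $C$. So the integrand is uniformly bounded by Lemma \ref{lem:compact}.

Now let $\delta\to0$. Then $\phi_{p,\delta}y\to y_n(p,1)$. If $(p,1)\in\inte D(u)$, Lemma \ref{lem:restrict} shows that $v_{p,\delta}\to\widehat w$ with $w=u_{(p,1)}$. If $(p,1)\notin D(u)$, then $v_{p,\delta}=\ind_{\{o\}}+u(o)$ for small $\delta$, and $Mu_{(p,1)}=0$. The remaining $p$ form a null set. Hence
\[
\Z_1u(x)=\int_{\R^{n-1}}Mu_{(p,1)}(a)\dif p,
\]
and the assertion follows from \eqref{eq:polar}.

\step{iv} \emph{Admissibility.} Let $x\in\R e$ and $u(o)<\infty$. By Step iii,
\begin{equation}\label{eq:caps}
\int_{\{|e\cdot\theta|\ge\e\}}Mu_\theta(x\cdot\theta)\dif\theta=\Z_1(u+\ind_{C_\e(e)})(x)+\Z_1(u+\ind_{C_\e(-e)})(x).
\end{equation}
Suppose that $u_i\to u$ with $u_i(o)\le T$, and that $\e_i\to0$. Put $v_i=u_i+\ind_{C_{\e_i}(e)}$ and $v=u+\ind_{C_0(e)}$. By Lemma \ref{lem:compact}, the sequence $(v_i)$ is relatively compact. If $v$ is not thin, then $C_0(e)$ meets $\inte D(u)$, and $v_i\to v$ by Lemma \ref{lem:restrict}. If $v$ is thin, then by the same lemma every limit point of $(v_i)$ is thin. In both cases $\Z_1v_i(x)\to\Z_1v(x)$. The same holds for $-e$.

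By \eqref{eq:cut}, the expression \eqref{eq:caps} therefore tends to $\Z_1u(x)$ as $\e\to0$, uniformly on compact subsets of $\{u:u(o)\le T\}$. For $x=o$ the integrand is bounded, so this limit is the integral over $\sph$. Thus, for every $x$, the inner limit in \eqref{eq:improper} is $\Z_1u^T(x)$, uniformly on compact subsets of $\convs$. By \eqref{eq:trunc}, $\Z_1u^T(x)\to\Z_1u(x)$ as $T\to\infty$, again uniformly on compact sets. So $M$ is admissible and $\Z_1=\RR_M$.

\step{v} \emph{Uniqueness.} Consider any representation $\Z=\T_{\nu,\zeta}+\RR_M$. Since $\RR_M$ vanishes on thin functions,
\begin{equation}\label{eq:nu}
\nu(v)=\Z\big((v\circ\ell_{e_n})^*\big)(e_n),\qquad\zeta(t)=\Z(\ind_{\{o\}}-t)(o).
\end{equation}
If $w(0)<\infty$, then $Mw(a)=\RR_M\widehat w(ae_n)$ by \eqref{eq:polar}. Such $w$ are dense in $\convp$ by \eqref{eq:trunc}. So $M$ is determined as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gl}]
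The listed transforms have the stated weights. Conversely, a valuation of weight $q$ is $\sln$ contravariant. By Theorem \ref{thm:main} and \eqref{eq:weight},
\begin{equation}\label{eq:scale}
\Z\big(u(\cdot/\lambda)\big)(x/\lambda)=\T_{\nu,\zeta}u(x)+\lambda^n\RR_Mu(x),\qquad\lambda>0 .
\end{equation}
The left side equals $\lambda^{nq}\Z u(x)$, and the claim follows by comparing powers of $\lambda$.
\end{proof}

\subsection{Order-reversing transforms}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
First let $\nu,\zeta,M$ be as in the statement, and let $\mathcal Iu(x)$ be the Lebesgue integral appearing there. Let $u_i\to u$, and choose $w_0$ for the set $\{u,u_1,u_2,\dots\}$ by Lemma \ref{lem:compact}. The integrands for all these functions lie between $0$ and $Mw_0(x\cdot\theta)$. This bound is integrable on $\sph$. Indeed, it is constant if $x=o$, and for $x\ne o$ the image of the spherical measure under $\ell_x$ has a bounded density with compact support. So $\mathcal I$ is finite. It is an order-reversing valuation, and it is $\sln$ contravariant by \eqref{eq:polar}.

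If $\theta\in\inte D(u)$, then $(u_i)_\theta\to u_\theta$ by Lemma \ref{lem:restrict}. If $\theta\notin D(u)$, fix any $T$. Since $D(u^T)=D(u)$, Lemma \ref{lem:rays} gives
\[
0\le M(u_i)_\theta\le M(u_i^T)_\theta\longrightarrow0=Mu_\theta .
\]
By dominated convergence, $\mathcal I$ is continuous. Hence $\T_{\nu,\zeta}+\mathcal I$ has all the required properties.

Conversely, let $\Z=\T_{\nu,\zeta}+\RR_M$ be order-reversing. Letting $\lambda\to0$ and $\lambda\to\infty$ in \eqref{eq:scale} shows that both summands are order-reversing. By \eqref{eq:nu} and \eqref{eq:M}, $\nu$ and $\zeta$ are non-decreasing and $M$ is order-reversing. Each $u$ lies below the thin function $\ind_{\{y\}}+u(y)$, where $y\in\dom u$. So $\RR_M\ge0$, and therefore $M\ge0$.

For $w\in\convp$ define $w_1\in\convp$ by $w_1(r)=\min_{s\ge r}w(s)$, $r\ge0$. Then $w_1\le w$, and $u=w_1(|\cdot|)$ lies in $\convs$ with $u(o)<\infty$. Monotone convergence gives
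\[
\int_{\sph}Mw(x\cdot\theta)\dif\theta\le\int_{\sph}Mw_1(x\cdot\theta)\dif\theta=\RR_Mu(x)<\infty
\]
for every $x$. Hence $Mw$ is locally integrable. By the first part, $\mathcal I$ is continuous. It agrees with $\RR_M$ on the dense set $\{u:u(o)<\infty\}$, and so it agrees everywhere.
\end{proof}

\subsection{Translation conjugations and smaller groups}

We use the following result of Knoerr \cite[\S6, in particular Proposition 6.3]{Kno21}. Let $\mu:\convf\to\R$ be a continuous valuation that is invariant under the addition of affine functions. Then there is a smallest closed set $\operatorname{supp}\mu$ such that $\mu(v)=\mu(\tilde v)$ whenever $v=\tilde v$ on a neighborhood of it, and this set is compact. Knoerr used it to rule out non-constant invariant valuations for non-compact groups. We reduce the implication (ii)$\Rightarrow$(i) to that argument.

\begin{proof}[Proof of Theorem \ref{thm:group}]
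Assume (ii), let $\Z$ be as in (i), and put $\mathcal Wu=\Z u-u^*$. Then $\mathcal W(\tau_yu)=\mathcal Wu$ and $\mathcal W(u+\ell_x)=\tau_x\mathcal Wu$. Consequently
\[
\mathcal W(\tau_yu+\ell_x-x\cdot y)=\mathcal W\big(\tau_y(u+\ell_x)\big)=\tau_x\mathcal Wu=\mathcal W(\tau_yu+\ell_x),
\]
so $\mathcal W$ is invariant under the addition of constants. Thus $\mu(v)=\mathcal W(v^*)(o)$ satisfies the assumptions of Knoerr's result, and $\mu(v\circ\phi^t)=\mu(v)$ for $\phi\in G$. The compact set $\operatorname{supp}\mu$ is then a union of orbits, so it lies in $\{o\}$.

Given $v$, let $A$ be an affine function supporting $v$ at $o$. For $\e>0$ the function $v\vee(A+\e)$ is affine near $o$, so $\mu(v\vee(A+\e))=\mu(0)$. Letting $\e\to0$ shows that $\mu$ is a constant $c$. Finally, $\mathcal Wu(x)=\mathcal W(u-\ell_x)(o)=c$.

Now assume that (ii) fails. The points with bounded orbit form an invariant subspace $E\ne\{o\}$. The maps $\phi^t|_E$ form a bounded group, so they preserve an inner product on $E$. Let $\sigma$ be the uniform probability measure on its unit ball, and put
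\[
\Z u(x)=\int u^*(x+b)\dif\sigma(b).
\]
This is a continuous and $G$ contravariant valuation. It satisfies \eqref{eq:conj}, because $\sigma$ has barycenter $o$. The difference $\Z u-u^*$ is zero for $u^*=0$ and positive for $u^*=|\cdot|^2$. So (i) fails.
\end{proof}

\section{Dual valuations}\label{s:dual}

A transform $\Z:\convf\to\FF$ is \emph{$\sln$ covariant} if $\Z(v\circ\phi)=(\Z v)\circ\phi$ for all $v$ and all $\phi\in\sln$. By \S\ref{s:pre}, $\Z$ is a continuous and $\sln$ covariant valuation exactly when $u\mapsto\Z(u^*)$ is a continuous and $\sln$ contravariant valuation on $\convs$. So Theorem \ref{thm:main} is equivalent to the following.

\begin{thm}
Let $n\ge3$. The continuous and $\sln$ covariant valuations $\Z:\convf\to\FF$ are exactly the transforms
\[
\Z v(x)=\RR_M(v^*)(x)+\begin{cases}\nu(v|_x),&x\ne o,\\ \zeta(v(o)),&x=o,\end{cases}
\]
with $\nu$, $\zeta$ and $M$ as in Theorem \ref{thm:main}.
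\end{thm}

Likewise, the substitution $f=e^{-u}$ carries Theorems \ref{thm:main}--\ref{thm:gl} over to the space of log-concave functions considered in \cite{Li23}.

\end{document}
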